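# Which sets are special α-limit sets of interval maps?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in terms of order and topology alone, the subsets of $[0,1]$ that are special α-limit sets of continuous interval maps. This solves a problem of Kolyada, Misiurewicz and Snoha. We also show that non-closed special α-limit sets occur for $C^\infty$ maps of zero entropy, which disproves a conjecture of Hantáková and Roth. They occur in a Denjoy–Carleman class exactly when the class is not quasianalytic.

## 1. Introduction and results

Let $f:[0,1]\to[0,1]$ be continuous. A *backward orbit* of $y$ is a sequence with $y_0=y$ and $f(y_{n+1})=y_n$. Hero's *special α-limit set* $s\alpha(y)$ consists of all subsequential limits of all backward orbits of $y$ [He].

Kolyada, Misiurewicz and Snoha [KMS] conjectured that $s\alpha(y)$ is closed, and asked which sets occur. The best previous results that I know are due to Hantáková and Roth [HR]:

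- $s\alpha(y)$ need not be closed, although it is closed for piecewise monotone maps. They give a dynamical criterion for closedness, recalled in (F6) below.
- $s\alpha(y)$ is both $F_\sigma$ and $G_\delta$. It is nowhere dense, or the union of a cycle of intervals and a nowhere dense set.

Later work treats maps of the square [JMR], single backward orbits on graphs [FHO], and hyperspaces [JO].

We settle three questions left open in [HR]: which sets are special α-limit sets (Problem 43), which sets are their closures, called β-limit sets (Problem 48), and whether $C^1$ smoothness forces closedness (Conjecture 44).

### Moves

Two compact subsets of $\mathbb R$ are *isomorphic* if there is a monotone bijection between them. A set is *symmetric* if it has a decreasing bijection onto itself. Write $[X]$ for the convex hull of $X$.

A *row* is a finite family of nonempty compact sets, called *blocks*, with disjoint hulls. A *move* partitions every block into finitely many nonempty compact parts with disjoint hulls. In each block the same number $q$ of parts are kept. These *children* form the next row. The other parts, called *pieces*, must be nowhere dense and are discarded. Three kinds of move are allowed.

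- **Trim** ($q=1$). Either every block has one piece, on a side that may depend on the block, or every block has one piece on each side. Read towards the child, all pieces have the same order type.
- **Halving** ($q=2$). Every block has one piece, lying between its children. The pieces are symmetric and mutually isomorphic.
- **Cantor move** ($q\ge1$). Every block has at least one piece, pieces and children alternate, and all pieces are Cantor sets.

A row is *terminal* in each of the following cases.

- **(E1)** The blocks are isomorphic, and each has exactly one nondegenerate component.
- **(E2)** The blocks are isomorphic and symmetric. Each has exactly two nondegenerate components and no point between them.
- **(E3)** Each block is a nondegenerate interval with a Cantor set attached at one or both endpoints. An attached set meets the interval exactly in that endpoint.

An *infinite reduction* of a compact set $K$ is an infinite sequence of moves starting from the row $\{K\}$, infinitely many of which have $q\ge2$. An *end* is the intersection of a sequence $K=X_0\supset X_1\supset\cdots$ of successive children. The *core* is the union of the ends.

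For a two-point end $\{a,b\}$, consider the part of $X_{n-1}\setminus X_n$ on the $a$-side of the end. Put $\sigma_n(a)=-1$ if this part is empty. Otherwise let $\sigma_n(a)$ be the number of children in it. Two two-point ends are *equivalent* if they can be labelled $\{a,b\}$, $\{a',b'\}$ so that $\sigma_n(a)=\sigma_n(a')$ and $\sigma_n(b)=\sigma_n(b')$ for all large $n$.

The reduction is *admissible* if every end has at most two points and every equivalence class of two-point ends has a member in every block.

### Results

**Theorem A.** A set $A\subset[0,1]$ is a special α-limit set of some continuous map of $[0,1]$ if and only if one of the following holds.

1. $A$ is closed and nowhere dense, possibly empty.
2. $A$ is closed, and finitely many moves, possibly none, take $\{A\}$ to a terminal row.
3. $A=K\setminus D$, where $K\subset[0,1]$ has an admissible infinite reduction and $D$ is the set of isolated points of its core.

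For example, a finite union of nondegenerate closed intervals occurs if and only if it has at most two components. Realizing case 1 is elementary. The substance of the theorem is in cases 2 and 3 and in the completeness of the list.

The ω-limit sets of interval maps are just the nonempty closed nowhere dense sets and the finite unions of nondegenerate closed intervals [ABCP]. Part (b) below shows that no such simple description is possible here.

**Corollary B.** (a) The β-limit sets of interval maps are exactly the sets in cases 1 and 2.

(b) The closed special α-limit sets form a non-Borel subset of the hyperspace of compact subsets of $[0,1]$.

For a positive log-convex sequence $(W_r)_{r\ge0}$, the Denjoy–Carleman class $C\{W\}$ consists of the smooth $f$ with $\|f^{(r)}\|_\infty\le C^{r+1}W_r$ for some $C$ and all $r$.

**Theorem C.** (a) Some $C^\infty$ interval map of zero topological entropy has a non-closed special α-limit set.

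(b) $C\{W\}$ contains an interval map with a non-closed special α-limit set if and only if $\sum_r W_{r-1}/W_r<\infty$.

## 2. Notation and quoted results

A *gap* of a compact set is a bounded component of its complement. A *preimage of $y$* means an iterated preimage. The set $\alpha(y)$ consists of the points all of whose neighbourhoods contain preimages of $y$ of arbitrarily high order. A *cycle of intervals* is a finite union of disjoint nondegenerate closed intervals that $f$ maps cyclically onto one another.

A symmetric set with decreasing bijection $\iota$ is the union of the mirror-image halves $\{x\le\iota x\}$ and $\{x\ge\iota x\}$. The *strands* of a halving are such halves of its pieces, chosen in the same way in all pieces. The strands of a trim are its pieces.

We use the following results, numbered as in the arXiv version of [HR].

**(F1)** $f(s\alpha(y))=s\alpha(y)\subset\overline{\operatorname{Per}f}$ ([KMS]; [HR, Theorem 5]).

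**(F2)** A periodic point lies in $s\alpha(y)$ if each of its neighbourhoods contains a preimage of $y$ [KMS, Theorem 3.2].

**(F3)** Let $P$ be a cycle of intervals. A side of $x\in P$ is a *source side* if every one-sided neighbourhood on that side, in $P$, has dense orbit in $P$. Suppose two distinct points, not on a common periodic orbit, have source sides. Then the points with a source side form a *basic set* $B$. It is compact, invariant and perfect, has dense recurrent points, and accumulates on each of its points from every source side. It equals the set of points all of whose relative neighbourhoods have dense orbit in $P$ ([B]; [HR, Theorem 14, Lemma 18]).

**(F4)** A basic set contained in $\alpha(y)$ is contained in $s\alpha(y)$. Every nonperiodic point of $s\alpha(y)$ lies in a basic or minimal set contained in $s\alpha(y)$. In particular, recurrent points are dense in $s\alpha(y)$ [HR, Theorem 7 and proof of Theorem 20].

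**(F5)** If $s\alpha(y)$ is not nowhere dense, it is closed, and its nondegenerate components form a cycle of intervals $M\ni y$ [HR, Theorems 23, 36].

**(F6)** Let $Q$ be the intersection of nested cycles of intervals with periods tending to infinity. Its recurrent points form a minimal Cantor set $S$, which meets every component of $Q$ and misses $\operatorname{int}Q$. For $y\in Q$,
$$s\alpha(y)\cap Q=S,\qquad \overline{s\alpha(y)}\setminus s\alpha(y)=(Q\cap\overline{\operatorname{Per}f})\setminus S.$$
If $y$ lies in no such $Q$, then $s\alpha(y)$ is closed ([B]; [HR, Theorems 6, 10, 33]).

We note one consequence.

$(*)$ If $S\subset L\subset Q\setminus\operatorname{int}Q$, then $S$ is the set of non-isolated points of $L$.

Indeed, $S$ is perfect. Conversely, a non-isolated point of $L$ is a limit of distinct components of $Q$. Their diameters tend to zero and each meets $S$.

## 3. Necessity in Theorem A

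Suppose $A=s\alpha(y)$ is not as in case 1, and put $K=\overline A$. If $A$ is not nowhere dense, let $Z=M$ from (F5). Otherwise $A$ is not closed, and we let $Z=Q\ni y$ from (F6). In both cases $K\setminus Z$ is nowhere dense.

### 3.1 Traps

A *trap* is a compact invariant set $N\supset Z$ with finitely many components, each meeting $Z$. Its components are nondegenerate and cyclically permuted. For $Z=Q$ this follows from the properties of $S$.

Call an interval *active* if some backward orbit of $y$ visits it infinitely often. Every open interval meeting $K$ is active. If $U$ is active, then $f^k(U)\cap U\ne\emptyset$ for some $k\geq1$. So $\operatorname{Orb}U$ has finitely many components, cyclically permuted, each meeting the orbit of $y$. We therefore have:

$(**)$ If $N'$ is a trap, and the interval $U$ is active or has an endpoint in $N'$, then $N'\cup\overline{\operatorname{Orb}U}$ is a trap.

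In the endpoint case this holds because every $f^j(\overline U)$ meets $N'$.

Fix a maximal chain $\mathcal N$ of traps containing $[0,1]$ and either $M$ or the cycles defining $Q$. The members containing a given member have boundedly many components. By maximality, they are closed under intersections and under closures of unions.

For members $N'\subset N$, with $\operatorname{Rec}$ the set of recurrent points, put
$$K_N=\overline{K\cap N\cap\operatorname{Rec}},\qquad R(N,N')=\overline{K\cap(N\setminus N')\cap\operatorname{Rec}}.$$
A recurrent point outside a closed invariant set never enters it. Hence $f$ maps each of these sets onto itself. Also $K_N=K_{N'}\cup R(N,N')$.

By (F4), $K_{[0,1]}=K$ and $K_N\supset K\cap\operatorname{int}N$. Moreover $K_N\supset K\cap Z$. This is clear for $Z=M$. A point of $Q$ has infinite orbit and so enters $\operatorname{int}N$, which forces nearby recurrent points to lie in $N$.

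The *row of $N$* consists of the traces of $K_N$ on the components of $N$. Each of its blocks $X$ is infinite and equals $K\cap[X]$.

### 3.2 Loose moves

A *loose move* is a move with one relaxation and two added requirements.

- A piece may share an endpoint with an adjacent child, provided that this point is not isolated in the piece. Such a point is a *contact*.
- The map $f$ takes the blocks cyclically onto one another, and likewise the children. It maps the union of the pieces onto itself.
- The strands, if any, are cyclically permuted by $f$.

We temporarily also allow *empty halvings*, with $q=2$ and no pieces. Write $N\to N'$ if finitely many such operations take the row of $N$ to the row of $N'$.

**Lemma 1.** Suppose each of the $m$ blocks $X=K\cap[X]$ of a row is the union of $q\ge2$ children with disjoint hulls. Suppose $f$ permutes the blocks cyclically, and also the children. Then $q=2$, and the $2m$ facing endpoints of the children form a periodic orbit.

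*Proof.* Let $h$ be an iterate of $f$, and let $G_i$, $i\in\mathbb Z_k$, be closures of gaps of $K$ with $h(G_i)\supset G_{i+1}$. If one inclusion is strict, that image contains a neighbourhood of a point of $K$, and hence a preimage of $y$. Pull this preimage back through the $G_i$ forever. The limit points lie in $K$, so they form a nonempty $h$-invariant set of endpoints of the $G_i$. Thus either all inclusions are equalities, or such an invariant set exists.

First take $h=f^m$. In one block, choose adjacent children such that $h$ moves the left one to the right and the right one to the left. The gap $(a,b)$ between them has $h(a)\ge b$ and $h(b)\le a$. In either alternative, $h$ swaps $a$ and $b$. Hence $q=2$.

Now take $h=f$ and the $m$ middle gaps. The $2m$ children are cyclically permuted, so in either alternative the facing endpoints form one orbit. ∎

**Lemma 2.** If $N'\subsetneq N$ are consecutive in $\mathcal N$, then $N\to N'$. Put $\Omega=\operatorname{int}N\setminus N'$. If $\Omega$ meets $K$, there is an invariant Cantor set $B\subset R(N,N')\cap\overline\Omega$ containing $K\cap\Omega$.

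*Proof.* Suppose that $\Omega$ meets $K$, and put $P=\overline{\operatorname{Orb}\Omega}$. Let $U\subset\Omega$ be an open interval that is active or has an endpoint in $N'$. By $(**)$ and maximality, $N'\cup\overline{\operatorname{Orb}U}=N$. Hence
$$\overline{\operatorname{Orb}U}=P.\tag{1}$$
Taking $U$ active shows that $P$ has finitely many cyclically permuted components. It also shows that the trap $N'\cup f(P)$ is larger than $N'$. So $f(P)\supset\Omega$, whence $f(P)=P$ and $P$ is a cycle of intervals.

Choose $x\in A\cap\Omega$ and a backward orbit of $y$ accumulating at $x$. It visits $x$ at most once, since otherwise $x\in\operatorname{Orb}y\subset Z$. So it accumulates from one side, which is a source side by (1). Every side of an endpoint of $N'$ that faces into $\Omega$ is also a source side. Such an endpoint exists and is not on a periodic orbit with $x$.

By (F3) we get a basic set $B$. By (1) it contains $K\cap\Omega$, and it meets every component of $N\setminus N'$.

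The orbit of any interval neighbourhood in $P$ of a point of $B$ is dense in $P$ and has finitely many components. It therefore omits only finitely many points of $P$, and so contains arbitrarily late terms of our backward orbit. Thus $B\subset\alpha(y)$, and $B\subset A$ by (F4). Since $P\not\subset N'$, the set $B$ misses $\operatorname{int}N'$. It follows that $B$ is a Cantor set in $R(N,N')\cap\overline\Omega$.

If $\Omega$ misses $K$, put $B=\emptyset$.

In both cases, the recurrent points of $K\cap N$ outside $N'\cup B$ form an invariant set of endpoints of $N$. So they form at most two periodic orbits, which we remove by trims. If $B\neq\emptyset$, remove it by a loose Cantor move. If $B=\emptyset$, then by Lemma 1 either we already have the row of $N'$, or one empty halving produces it. ∎

**Lemma 3.** Let $N'\subset N$ be members. Then $N\to N'$ in both of the following situations:

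(a) $N'$ is the intersection of all larger members, and $N$ is sufficiently close to $N'$;

(b) $N$ is the closure of the union of all smaller members, and $N'$ is sufficiently close to $N$.

*Proof.* In (a) we may assume that $N$ and $N'$ have equally many components. Let $J_i$ be those of $N$. In (b) we may assume that all members $T$ with $N'\subset T\subsetneq N$ have equally many components. Let $J_i$ be the closures of the increasing unions of these components.

In both cases $N=\bigcup J_i$, the $J_i$ are cyclically permuted, and each contains one component $J_i'$ of $N'$.

In (b), neighbouring $J_i$ may touch. The return map to a component of $N$ then sends neighbours to neighbours, so its cyclic permutation of the $J_i$ in that component is monotone. Hence there are exactly two of them. The touching points form a periodic orbit. The return map fixes each such point and swaps the two intervals, so no member smaller than $N$ contains one.

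Call the closures of the components of $J_i\setminus J'_i$ *collars*, and put $R=R(N,N')$. The collars can be made arbitrarily short while the lengths $|J'_i|$ stay bounded below. By uniform continuity, $f$ maps the trace of $R$ on a collar of $J_i$ into a single collar of the next interval.

Every collar meeting $R$ contains a recurrent point of $R$, so these collars are permuted. Each cycle of collars uses one collar of every $J_i$, or both collars of every $J_i$. In the touching case, collars at touching points go to collars at touching points.

Fix a cycle of collars $U_j$, $j\in\mathbb Z_k$. We claim that the sets $R\cap U_j$, read towards $N'$, have the same order type.

For a member $T$ between $N'$ and $N$, the set $T\cap U_j$ is an interval starting at the inner end of $U_j$. Call its outer end $o_j(T)$. Let $\mathcal B$ be the family of sets $B$ supplied by Lemma 2 for consecutive members between $N'$ and $N$. If $B\in\mathcal B$ meets one $U_j$, it meets each of them in a Cantor set that is order-convex in $R$.

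Let $x\in R\cap U_j$ lie in no $B\in\mathcal B$. Suppose first that $x$ is recurrent and $x\notin N'$. Let $T$ be the smallest member containing $x$. If $x\ne o_j(T)$, then $T$ has an immediate predecessor $T'$ and $x\in\operatorname{int}T\setminus T'$, contrary to Lemma 2. So $x=o_j(T)$. By recurrence, the same argument with the same $T$ applies to every iterate of $x$. Hence $f^k(x)=x$, and the orbit of $x$ is $\{o_i(T):i\in\mathbb Z_k\}$.

In general, $x$ is a touching point or a limit of recurrent points $x_n\in (R\cap U_j)\setminus N'$. In the latter case, after passing to a subsequence, either all $x_n$ are fixed by $f^k$, or they lie in distinct $B_n\in\mathcal B$. The sets $B_n\cap U_j$ are $f^k$-invariant and their diameters tend to zero. So again $f^k(x)=x$. The preceding description of the orbit now applies, with $T=N'$ if $x\in N'$.

Thus each $R\cap U_j$ consists of points $o_j(T)$ and Cantor sets $B\cap U_j$, with index sets independent of $j$. They are arranged in the order given by $\mathcal N$. By invariance, two of the Cantor sets share an endpoint in one collar if and only if they do so in all. Matching the points, and matching the Cantor sets by order isomorphisms, proves the claim.

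If the $J_i$ do not touch, each cycle of collars gives a loose trim. If they touch, the collars away from the touching points give a two-sided trim, provided they meet $R$. The collars at the touching points then give a halving, possibly empty. ∎

**It follows that $N\to N'$ for all members $N'\subset N$.** Let $T$ be the intersection of the members containing $N'$ that can be reached from $N$. Then $T$ can be reached, by Lemma 3(a). If $T\ne N'$, Lemma 2 or Lemma 3(b) reaches a smaller member containing $N'$, a contradiction.

If $Z=M$, we obtain a finite sequence of operations from $\{K\}$ to the row of components of $M$. If $Z=Q$, we obtain an infinite sequence whose ends are the traces of $K$ on the components of $Q$.

### 3.3 Removing empty halvings

Consider an empty halving of $m$ blocks. By Lemma 1 its facing points form an orbit $O$ of period $2m$.

As long as the pieces of subsequent operations miss $O$, the orbit survives in the cyclically permuted children. These operations therefore have $q=1$, with pieces only on the non-facing sides. We can perform them before the halving, as two-sided trims or Cantor moves.

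The first operation whose pieces meet $O$ has all of $O$ in its pieces. It is not a halving, because $O$ consists of extreme points of blocks.

- If it is a trim, its cyclically permuted pieces are exactly the facing ones. It combines with the empty halving into a nonempty halving.
- If it is a Cantor move, it combines with the empty halving into a Cantor move, with the facing pieces merged.

If there is no such operation, the sequence is finite. We then omit the empty halving, and each final block is a pair of components of $M$. Call this the *paired case*.

### 3.4 Admissibility

Suppose $Z=Q$. As $Q$ has no periodic points, $K$ misses $\operatorname{int}Q$ by (F1). So every end has at most two points.

Blocks map cyclically onto blocks, so every two-point end $\{a,b\}$ is the image of an end $\{a',b'\}$, with $f(a')=a$ and $f(b')=b$. Let $X_n$ and $X_n'$ be their respective blocks.

The map $f$ takes the children of $X'_{n-1}$ other than $X'_n$ bijectively to the children of $X_{n-1}$ other than $X_n$. It takes the union of the pieces of $X'_{n-1}$ onto that of $X_{n-1}$. For large $n$, continuity forces those on the $a'$-side to go to the $a$-side, and likewise for $b'$ and $b$.

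So the two ends are equivalent. The successive predecessors of $\{a,b\}$ visit every block, which proves admissibility. By (F6) and $(*)$, $K\setminus A$ is the set of isolated points of the core $K\cap Q$.

### 3.5 Removing contacts

Let $R_i$ be the union of the pieces of move $i$. The contacts of move $i$ form a finite invariant set, so none lies in $Q$. A contact is an extreme point of a child. Hence it either survives as an endpoint of $M$, or is the outer end of a piece of exactly one later move.

Suppose $i<j$ and $R_i\cap R_j\neq\emptyset$. By invariance, this set contains the inner end of every strand of move $i$ and the outer end of every strand of move $j$. At each of its points, transfer a relatively clopen end segment from one piece to the other, as follows.

- If move $i$ is a Cantor move, transfer from $i$ to $j$.
- Otherwise, if move $j$ is a Cantor move, transfer from $j$ to $i$.
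- Otherwise, transfer from $i$ to $j$ segments that correspond under the isomorphisms between the strands of move $i$.

Adjust the intermediate blocks accordingly. Each donor is infinite and nowhere dense, and gives away at most two segments. We can therefore leave part of it in place.

Cantor pieces remain Cantor sets, and the strands of each move still have a common order type. The ends and the numbers $\sigma_n$ do not change. For $Z=Q$ all moves are now genuine, and case 3 holds.

For $Z=M$, also transfer an end segment to the final block at each point of $R_i\cap M$, using corresponding segments for strands. The nonempty sets $R_i\cap M$ are disjoint invariant sets of endpoints, so each meets every component of $M$.

In the paired case only non-facing endpoints are available. At most one $i$ occurs, and the final row satisfies (E2).

In the unpaired case, suppose a move with strands occurs. Its contacts with $M$ form a periodic orbit, using one endpoint of each component or both endpoints of each. A second move, if one occurs, uses exactly the remaining endpoints. This gives (E1). If only Cantor moves occur we get (E3), and if no move occurs we get (E1). So case 2 holds. ∎

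## 4. Sufficiency in Theorem A

**Lemma 4.** Let $c<k<k'$, and let $C\subset[c,k]$ be closed and nowhere dense with $c,k\in C$. There is a continuous $u:[c,k]\to[c,k']$ such that $u(t)=t$ on $C$, $u(t)>t$ off $C$, and
$$\max u([x,s])>s\qquad\text{whenever }c\le x<s\le k.$$
If $k$ is isolated in $C$, we may also require $u$ to take the value $k'$ on the last gap.

*Proof.* Put $d(t)=\operatorname{dist}(t,C)$ and $l_j=(k-c)/j$. By compactness there is $\rho_j>0$ such that every closed subinterval of length $l_j$ contains a point with $d\ge\rho_j$. Choose a continuous strictly increasing $\omega$ with $\omega(0)=0$ and $\omega(\rho_j)>l_j$ for all $j$. Take $u(t)=\min\{k',t+\lambda\omega(d(t))\}$ with $\lambda\geq1$ large. ∎

### 4.1 Case 1

A constant map realizes $\emptyset$, and the identity realizes singletons. Otherwise apply Lemma 4 to $C=A$. Put $f=\min(u,k)$ on $[c,k]$, extend it by constants, and take $y=k$.

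Backward orbits are monotone and converge to fixed points, so $s\alpha(y)\subset A$. For $x\in A\setminus\{k\}$, the orbit of $[x,x+\varepsilon]$ is an invariant interval. By Lemma 4 it contains $[x,k)$, and then also $k$. Now (F2) gives $A\subset s\alpha(y)$.

We treat cases 2 and 3 together. In case 2, put $K=A$ and let $M$ be the union of its nondegenerate components. We regard the terminal row as undergoing one last step, whose children are these components.

### 4.2 Permuting the blocks

We construct cyclic permutations $\pi$ of the successive rows, by matching the children of each block $X$ with those of $\pi X$. In each row one block is declared *free*. Its matching is chosen last, so as to make the next permutation cyclic.

In case 3, list the two-point ends as $e_1,e_2,\dots$. They are at most countable, since they span distinct gaps. Treat them in turn.

For $e_j$, wait for a new row that has more than $j$ blocks and separates $e_1,\dots,e_j$. By admissibility, choose an end $e'_j$ equivalent to $e_j$ in the $\pi$-predecessor of the block of $e_j$. From then on, *reserve* the block containing $e'_j$, and match its child containing $e'_j$ to the child containing $e_j$.

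Reserved blocks are distinct because their images are distinct. An unreserved block is always available to be the free one.

From the stage at which the numbers $\sigma_n$ of $e_j'$ and $e_j$ agree permanently, call the reserved block *sided*. At a sided block, match the children on each side of $e'_j$ with those on the corresponding side of $e_j$.

### 4.3 A map $F$ on $K$

**Strands.** Identify all strands of a move, read towards their children, with one model. Let $F$ map the strands adjacent to a child $Y$ to those adjacent to $\pi Y$ by these identifications, respecting sides at sided blocks. This is consistent at shared midpoints. The return map of every strand is the identity.

**Cantor moves.** Let $R$ be the union of the pieces. For each block $X$ take a copy $T_X$ of $[0,1]$, with $q$ marked points representing the children in order. An endpoint is marked exactly when the outermost part of $X$ on that side is a child.

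Choose continuous piecewise linear surjections $g:T_X\to T_{\pi X}$ with nonzero slopes that act as $\pi$ on marked points. At a sided block, map each side of the distinguished marked point onto the corresponding side. Equality of the $\sigma_n$ makes this possible.

At the free block, take all turning values in $\{0,1\}$ and all slopes very steep. The return map then sends each subinterval either onto $T_X$ or to an interval at least twice as long. So it is *exact*: every nondegenerate interval eventually covers $T_X$. In particular, periodic points of $g$ are dense. Steepness also gives an unmarked interior point of the free $T_X$ that maps to a marked point.

Let $E$ consist of the marked points and all their iterated preimages interior to the $T_X$. It is countable and dense. By Cantor's theorem on countable dense orders, there are continuous monotone surjections $\varphi:[X]\to T_X$ such that:

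- the nondegenerate fibres are the closures of the components of $[X]\setminus R$, and they lie exactly over $E$;
- each child lies over its marked point.

Call the fibres over marked points *holes*.

If $\varphi(x)$ is interior and not in $E$, then $g\varphi(x)\notin E$, and we put $F(x)=\varphi^{-1}g\varphi(x)$. At the remaining points of $R$, the set $R$ accumulates from one side only, and $g$ is locally strictly monotone on that side. So $F$ extends to a continuous surjection $R\to R$ with $\varphi F=g\varphi$.

**The terminal step.** For (E1), define $F$ by identifying all blocks with one model. For (E2), do the same with the half-blocks, matching facing ends. In both cases, count as a strand each nonempty part on one side of an interval in a block or half-block, together with the adjacent endpoint. For (E3), use the Cantor construction with the intervals as holes.

Then define $F$ afresh inside $M$, keeping the endpoint values already assigned. Make it piecewise linear, mapping the intervals onto one another as $\pi$ does, with exact return map.

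**The core.** In case 3, map $e'_j$ onto $e_j$ according to the labelling. Every other end has a one-point $\pi$-successor, to which we map it.

In all cases $F(X)=\pi X$ for every block $X$.

### 4.4 Extension to the interval

Let $f_0$ extend $F$ affinely over the gaps of $K$, and by constants outside $[K]$. Obtain $f$ by the following changes in the free block of each step.

- For each cycle of strands, choose one strand $C$ in the free block. Say it lies to the left of its child $Y$. Put $c=\min C$ and $[Y]=[k,k']$. Replace $f_0$ on $[c,k]$ by $f_0\circ u$, where $u$ is given by Lemma 4 for $C\cup\{k\}$.
- For a Cantor step, choose a gap lying over an unmarked interior point that $g$ maps to a marked point. Let $f$ map its closure continuously onto the corresponding hole, keeping the endpoint values.

These changes affect distinct gaps of $K$. We still have $f([X])\subset[\pi X]$, and $\varphi f=g\varphi$ for each Cantor step.

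Continuity needs checking only at the core in case 3. The following argument applies first to $f_0$ and then to $f$.

If an end has a one-point successor, the images of the hulls of its blocks shrink to that point. For $e'_j=\{a',b'\}$ with image $\{a,b\}$, all sufficiently deep blocks $X'$ are sided and not free. So the part of $[X']$ beyond $a'$, including its gaps, maps into the closed part of $[\pi X']$ beyond $a$. This shrinks to $a$. The same holds for $b'$. On a side where $K$ does not accumulate, the map is continuous on the adjacent closed gap.

Thus $f$ is continuous and maps $[X]$ onto $[\pi X]$. The hulls of each row form a cycle of intervals.

### 4.5 Computing $s\alpha(y)$

Take $y$ in $M$ or in the core. The hull of every block contains a preimage of $y$. In case 2, so does every nondegenerate subinterval of $M$. Hence $M\subset\overline{s\alpha(y)}$ by (F2).

**Strands lie in $s\alpha(y)$.** Use the notation of §4.4, and let $h=f^p$, where $p$ is the length of the cycle of strands.

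The map $f_0$ permutes the hulls of these strands with identity return map. It stretches the gap between a strand and its child affinely over the next such gap, with any excess falling in the next child's hull. The union of the children's hulls is invariant. Hence $h$ preserves $[c,k']$ and $[k,k']$, and
$$h(t)\ge\min\{u(t),k\}\qquad(c\le t\le k).\tag{2}$$

Let $x\in C$ with $x<k$. The $h$-orbit of $[x,x+\varepsilon]$ is an invariant interval. By (2) and Lemma 4 it contains $[x,k)$. The set $f([x,k))$ contains $[\pi Y]$, or a nondegenerate subinterval of $M$ in the terminal step. By (F2), $x\in s\alpha(y)$. Invariance gives the other strands of the cycle.

**Cantor pieces lie in $\overline{s\alpha(y)}$.** Every neighbourhood of a point of $R$ has nondegenerate $\varphi$-image. By exactness, its orbit contains the modified gap, hence a hole, hence $y$. The unmarked periodic points of $g$ lie outside $E$, so they lift to a dense set of periodic points of $R$. Apply (F2).

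**$s\alpha(y)\subset K$.** By (F1), a component of $[0,1]\setminus K$ without periodic points misses $s\alpha(y)$. So does an invariant union of gaps, because it does not contain $y$. These two observations cover every case:

- There are no periodic points outside $[K]$, or in a gap spanned by an end.
- By (2), there are none in a gap of a strand, or between a strand and its child.
- A gap of a Cantor piece eventually falls into the invariant union of holes, so it contains none.
- The central gaps between halves, in a halving or in (E2), are permuted homeomorphically.
- A gap between a Cantor piece and a child is mapped affinely over another such gap. The endpoint in $R$ goes to the endpoint in $R$, and any excess falls in the child's hull. So a periodic orbit can stay in these gaps only if each gap it visits is mapped exactly onto the next. Their union is then invariant.

In case 2 we have shown $\overline{s\alpha(y)}=K$, and (F5) gives $s\alpha(y)=K$.

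In case 3, let $Q$ be the intersection of the cycles of hulls, so that $K\cap Q$ is the core. We have shown $K\setminus Q\subset\overline{s\alpha(y)}\subset K$. By (F6) and $(*)$, $s\alpha(y)=K\setminus D$. Theorem A is proved. ∎

## 5. Proof of Corollary B

(a) By (F5), a β-limit set is either nowhere dense or is itself a special α-limit set with interior. Section 3 puts the latter in case 2. The converse follows from Theorem A.

(b) Let $C,C'$ be nonempty symmetric compact nowhere dense sets. In fixed disjoint positions, form the set
$$A(C,C')=\quad I\;\;I\;\;C\;\;I\;\;I\;\;\{p\}\;\;I\;\;I\;\;C'\;\;I\;\;I,$$
where each $I$ is an interval. We claim it is a special α-limit set if and only if $C$ and $C'$ are isomorphic. If they are, two halvings lead to (E2).

Conversely, suppose moves lead to a terminal row. In each row all blocks contain equally many intervals. The first move has no outer pieces, so $q\in\{2,4,8\}$ and $\{p\}$ is a piece. It is therefore the halving at $p$.

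The second move must have $q=2$, and it removes isomorphic symmetric pieces from $C$ and $C'$. All later moves have $q=1$ and remove pieces of equal order type from the four remainders. By the symmetry in (E2), they exhaust those remainders. This proves the claim.

Given a linear order $\prec$ on $\mathbb N$, replace each element by a copy of $\mathbb Q$ with its zero marked. Identify the resulting dense order with the gaps of the ternary Cantor set by back-and-forth, which is Borel in $\prec$. Add the midpoint of each marked gap. Follow this set by two isolated points and then by its mirror image, and call the result $C_\prec$.

The two middle points are the only adjacent isolated points, and the isolated points to their left have order type $\prec$. So $C_\prec$ and $C_{\prec'}$ are isomorphic exactly when the orders are.

Isomorphism of linear orders on $\mathbb N$ is not a Borel relation [FS]. It is the preimage of our family under the Borel map $(\prec,\prec')\mapsto A(C_\prec,C_{\prec'})$. ∎

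## 6. Proof of Theorem C

We adapt the continuous example of Chu and Xiong [CX] used in [HR]. Flatness was used to obtain smooth zero-entropy chaotic maps in [MS].

**Construction.** Fix integers $k_n\ge1$. For $n\ge1$ put $\delta=\delta_n=2^{-n}/10$ and $\eta=\delta^2/10$. Define increasing affine maps by
$$b_n([0,1])=[3\delta,1-\delta]=\ell_n([\delta,2\delta]),\qquad s_n=\ell_n^{-k_n}\circ b_n.$$
The fixed point $z$ of $\ell_n$ lies in $(\delta/2,\delta)$.

Take the continuous function $\mathbb R\to[0,1]$ that equals

- $\max(0,\ell_n)$ on $(-\infty,2\delta+\eta]$,
- $s_n(0)$ on $[5\delta/2,4\delta]$,
- $s_n(1)$ on $[1-2\delta,1-\delta/2]$,
- $1$ on $[1-\delta/4,\infty)$,

and is affine in between. Let $h_n$ be its convolution with a smooth even probability density $\psi_n$ supported in $[-\eta/2,\eta/2]$. Then $h_n=\ell_n$ on $[z,2\delta]$, and $h_n$ is locally constant at $0$, $3\delta$, $1-\delta$ and $1$.

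Put $p_n=s_1\circ\dots\circ s_n$ and $v_n=b_1\circ\dots\circ b_n$, with $p_0=v_0=\mathrm{id}$. Let $I_n=p_n([0,1])$ and $J_n=v_n([0,1])$. The $I_n$ shrink to a point $w$. The interval $J_\infty=\bigcap J_n$ has length $\prod(1-4\delta_n)>1/2$. Define
$$f=p_{n-1}\circ h_n\circ v_{n-1}^{-1}\ \text{ on }J_{n-1}\setminus\operatorname{int}J_n,\qquad f=w\ \text{ on }J_\infty.$$

The formulas agree and are locally constant at the endpoints of each $J_n$. Also $f(J_n)\subset I_n$, so $f$ is continuous. Endpoints of $J_n$ go to the corresponding endpoints of $I_n$, so $f(J_n)=I_n$. For $r\ge1$,
$$|f^{(r)}|\le 2^r\,|I_{n-1}|\,\|h_n^{(r)}\|_\infty\quad\text{on }J_{n-1}\setminus J_n.\tag{3}$$
If these bounds tend to zero for each $r$, then $f$ is $C^\infty$.

**Non-closedness.** Put $m_n=\prod_{j\le n}(k_j+1)$. We claim that $f^{m_n-1}\circ p_n=v_n$, and that $\operatorname{Orb}J_n$ is a cycle of period $m_n$ with rightmost component $J_n$.

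Given this for $n-1$, the return map $g_n=v_{n-1}^{-1}f^{m_{n-1}}v_{n-1}$ equals $h_n$ outside $b_n([0,1])$. It moves $s_n([0,1])$ affinely to the right through $k_n$ further disjoint intervals, ending at $b_n([0,1])$. It then maps that interval back onto $s_n([0,1])$. This proves the claim.

The endpoints of each $J_n$ are periodic, so the right endpoint $d$ of $J_\infty$ lies in $\overline{\operatorname{Per}f}$. All later iterates of $d$ lie to the left of $J_\infty$, so $d$ is not recurrent. By (F6), $s\alpha(d)$ is not closed.

**Part (a).** Take $k_n=1$, and let the $\psi_n$ be rescalings of one density. Then $\|h_n^{(r)}\|_\infty\le C_r\delta_n^{-2r}$, while $|I_{n-1}|\le2^{-n(n-1)/2}$. So the bounds (3) tend to zero.

The map $g_n$ sends $U=[\delta,2\delta+2\eta]$ into $V=[2.6\delta,1-0.6\delta]$, and sends $V$ into $[\delta,2\delta]$. It preserves the hull of $U\cup V$. It is monotone on each of the three components of $[0,1]\setminus(U\cup V)$, and maps no point of either outer component into the other.

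Hence a periodic orbit of $g_n$ that avoids $s_n([0,1])\cup b_n([0,1])$ stays in one interval of monotonicity, and has period at most two. All periods of $f$ are therefore powers of two. By Misiurewicz's theorem (see [R]), $f$ has zero entropy.

**Part (b).** Suppose $\sum W_{r-1}/W_r<\infty$. For any summable sequence $a_0\ge a_1\ge\dots>0$ there is a smooth even probability density $\psi$, supported in an interval of length $\sum a_r$, with $\|\psi^{(r)}\|_\infty\le2^r/(a_0\cdots a_r)$ [Hö, Theorem 1.3.5].

Obtain $\psi_n$ by taking $a_0=\theta$ and $a_r=\min(\theta,4W_{r-1}/W_r)$, with $\theta$ small enough for the support condition. Then $\|h_n^{(r)}\|_\infty\le C_n2^{-r}W_r$, where $C_n$ does not depend on $r$ or on the $k_j$.

For $n\geq 2$, choose $k_{n-1}$ so large that $|I_{n-1}|C_n\le1/n$. By (3), $f\in C\{W\}$.

If the series diverges, the class is quasianalytic by the Denjoy–Carleman theorem. At an accumulation point of critical points, all derivatives of positive order vanish. So every nonconstant map in the class has finitely many critical points. Every map in the class is thus piecewise monotone, and its special α-limit sets are closed by [HR, Corollary 39]. ∎
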